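\documentclass[11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\bS}{\mathbf S}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\intercal}
\newcommand{\bs}{\bar\sigma}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\tr}{tr}
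\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Second-order asymptotics with conventional order]
{Second-order asymptotics of the free energy in spin glass models with conventional order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-B.~Chen proved a max-min formula for the limit free energy of vector spin glasses with a deterministic mean-field interaction. We identify the next term for strongly convex mixed $p$-spin models with scalar spins, or with vector spins in a nondegenerate Gaussian field. Multiplied by $\sqrt N$, the difference between the free energy and its limit converges in law to the maximum of a Gaussian field over the optimal values of the conventional order parameter. This holds at every temperature, for every bounded spin distribution and every locally Lipschitz interaction, with no assumption on the set of optimizers.
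\end{abstract}
\maketitle

\section{Introduction}

A mean-field spin glass with an additional deterministic interaction has two kinds of order parameters. One is the overlap $\pi$ between replicas. The other, called \emph{conventional} in \cite{BS}, describes a single replica; the magnetization is an example. Chen \cite{C} proved that the free energy of such a model converges to a formula of the form $f=\sup_m\inf_\pi\mathcal P(\pi,m)$. This formula does not give the size of the error. Nor does it say which value of $m$ the system chooses when several are optimal.

We answer both questions for a class of convex models. Let $\tF_N$ be the free energy before averaging over the disorder, and let $M$ be the set of optimal $m$. We show that
\[
\sqrt N\,(\tF_N-f)\ \longrightarrow\ \max_{m\in M}X(m)\qquad\text{in law},
\]
where $X$ is a centered Gaussian field whose covariance is the derivative of a Parisi-type formula. Consequently $\E\tF_N=f+N^{-1/2}\,\E\max_MX+o(N^{-1/2})$. The coefficient can be positive, so the rate $N^{-1/2}$ is optimal. When $M$ is finite and the variables $X(m)$ are distinct, the Gibbs measure selects the point at which $X$ is largest.

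The proof has two parts. First, the mean free energy at a given value of $m$ must be known up to an error $o(N^{-1/2})$. Gaussian concentration is not precise enough for this. We obtain the error $N^{-4/7}\log N$ by working with a small fractional moment of the partition function. Second, the fluctuations must be controlled simultaneously over all $m$. For this we use Guerra's bound at both positive and negative moments. It forces the free energy to be nearly affine under every small adapted shift of the disorder, and a functional central limit theorem follows.

\subsection{Setting}

Let $P_1$ be a probability measure on the closed unit ball of $\R^D$. A configuration is a matrix $\sigma\in\R^{D\times N}$ with columns $\sigma_1,\dots,\sigma_N$, and $P_N=P_1^{\otimes N}$. We write $a\cdot b$ for the entrywise inner product and $|a|$ for its norm. The symmetric $D\times D$ matrices form the space $\bS^D$, ordered by the positive semi-definite cone $\bS^D_+$. The Hamiltonian is
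\begin{equation}\label{e.H}
H_N(\sigma)=\sum_{p=1}^{\bar p}N^{-\frac{p-1}2}\sum_{i_1,\dots,i_p=1}^N g_{i_1\dots i_p}\cdot(\sigma_{i_1}\otimes\dots\otimes\sigma_{i_p}),
\end{equation}
where the $g_{i_1\dots i_p}$ are independent centered Gaussian vectors in $(\R^D)^{\otimes p}$ with covariance $C_p$. Thus $\E H_N(\sigma)H_N(\sigma')=N\xi(\sigma\sigma'^\T/N)$ with $\xi(a)=\sum_pC_p\cdot a^{\otimes p}$. The temperature is absorbed into the $C_p$. We use the following conditions.
\begin{itemize}
\item[(A1)] For some $c>0$, the function $\xi-c|\cdot|^2$ is convex on $\R^{D\times D}$.
\item[(A2)] The map $h:\R^D\to\R^d$ is bounded and measurable, and $G:\R^d\to\R$ is locally Lipschitz.
\item[(A3)] Either $D=1$, or $C_1$ is positive definite.
\end{itemize}
Conditions (A1) and (A3) hold for the Sherrington--Kirkpatrick (SK) model with Ising or soft spins, and for finite even mixtures with a two-spin term. They also hold for the Potts and Heisenberg spin glasses in a Gaussian field.

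Set $m_N=\frac1N\sum_ih(\sigma_i)$ and
\begin{equation}\label{e.F}
\tF_N^G=\frac1N\log\int\exp\Big(H_N(\sigma)-\frac N2\xi\Big(\frac{\sigma\sigma^\T}N\Big)+NG(m_N)\Big)\dd P_N(\sigma),\qquad F^G_N=\E\tF^G_N.
\end{equation}
When $G(m)=x\cdot m$, we write $\tF_N(x)$ and $F_N(x)$. Only the values of $G$ on the closed convex hull $\cK$ of the range of $h$ matter. We therefore assume that $G$ is $L$-Lipschitz on $\R^d$.

We rely on \cite[Theorem~1.1 and Lemmas~2.1, 2.2]{C}, whose hypotheses follow from (A1)--(A2). They state that $F_N(x)$ converges to a Parisi formula $\sP(x)$, recalled in \eqref{e.Px}, that $\sP$ is convex and continuously differentiable, and that
\begin{equation}\label{e.chen}
\lim_{N\to\infty}F^G_N=f^G:=\sup_{m\in\R^d}\{G(m)-\sP^*(m)\}.
\end{equation}
Here $\sP^*$ is the convex conjugate of $\sP$, which is infinite outside $\cK$. Let $M$ be the nonempty compact set of maximizers in \eqref{e.chen}.

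\subsection{Main results}

Fix any $\rho>L$ and set $\cX=\{x\in\R^d:\ |x|\le\rho,\ \nabla\sP(x)\in M\}$. We will see that $\nabla\sP$ maps $\cX$ onto $M$.

\begin{theorem}\label{t.main}
Assume {\rm(A1)--(A3)}, and let $X$ be the Gaussian field of Theorem~\ref{t.clt}. Then
\[
\sqrt N\,\big(\tF^G_N-f^G\big)\ \longrightarrow\ \max_{x\in\cX}X(x)
\]
in law and with convergence of all moments. In particular,
\begin{equation}\label{e.expansion}
F^G_N=f^G+\frac1{\sqrt N}\,\E\max_{x\in\cX}X(x)+o\big(N^{-1/2}\big).
\end{equation}
Moreover, $X(x)=X(x')$ almost surely whenever $\nabla\sP(x)=\nabla\sP(x')$.
\end{theorem}

By the last assertion, the limit is a maximum over $M$. The theorem rests on the next two results.

\begin{theorem}\label{t.clt}
Under {\rm(A1)--(A2)}, the process $X_N(x)=\sqrt N(\tF_N(x)-F_N(x))$ converges in law, for the locally uniform topology on $\R^d$, to a continuous centered Gaussian field $X$. Its covariance is determined by
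\begin{equation}\label{e.cov}
\Var\big(X(x)+X(x')\big)=2\lim_{\lambda\downarrow0}\frac{\Lambda_{x,x'}(\lambda)-\sP(x)-\sP(x')}\lambda,
\end{equation}
where $\Lambda_{x,x'}$ is the Parisi-type formula defined after Proposition~\ref{p.frac}.
\end{theorem}

\begin{theorem}\label{t.rate}
Under {\rm(A1)--(A3)}, there is a constant $C$, depending only on $\xi,D,d,L$ and $\sup|h|$, such that for all $N\ge2$ and $x\in\R^d$,
\[
F_N^G\ge f^G-CN^{-4/7}\log N\qquad\text{and}\qquad F_N(x)\le\sP(x).
\]
Without {\rm(A3)}, the same holds with $N^{-1/2}$ in place of $N^{-4/7}$.
\end{theorem}

The self-overlap correction in \eqref{e.F} can be removed as in \cite{C}.

\begin{corollary}\label{c.nocorr}
Under {\rm(A1)--(A3)}, Theorem~\ref{t.main} holds for $\frac1N\log\int e^{H_N+NG(m_N)}\dd P_N$. In its statement, $h$ is replaced by $\tau\mapsto(\tau\tau^\T,h(\tau))$ and $G$ by $(z,m)\mapsto\frac12\xi(z)+G(m)$.
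\end{corollary}

Let $\langle\cdot\rangle$ be the Gibbs measure of \eqref{e.F}.

\begin{corollary}\label{c.select}
Assume {\rm(A1)--(A3)} and $M=\{m^1,\dots,m^n\}$. Choose $x^j\in\cX$ with $\nabla\sP(x^j)=m^j$, and suppose that $\Var(X(x^i)-X(x^j))>0$ for $i\ne j$. Then, for every small $\delta>0$,
\[
\big(\langle\mathbf 1_{|m_N-m^j|\le\delta}\rangle\big)_{j\le n}\ \longrightarrow\ \big(\mathbf 1_{X(x^j)=\max_iX(x^i)}\big)_{j\le n}\qquad\text{in law}.
\]
\end{corollary}

\begin{remark}[The second term can be positive]
Take $D=1$ and $h(\tau)=\tau$ on $[-1,1]$. For $C_p>0$, the variables $\gamma_p=(C_pN^p)^{-1/2}\sum g_{i_1\dots i_p}$ are independent standard Gaussians. Integration by parts gives $\E\gamma_pX_N(x)=\sqrt{C_p}\,\E\langle m_N^p\rangle_x$, with $\langle\cdot\rangle_x$ the Gibbs measure of $\tF_N(x)$. Under $\E\langle\cdot\rangle_x$, the variable $m_N$ converges to $\sP'(x)$ by \cite[Proposition~A.1]{C}. Bessel's inequality then yields
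\[
\Var\big(X(x)-X(x')\big)\ge\sum_pC_p\big(\sP'(x)^p-\sP'(x')^p\big)^2.
\]
Hence the coefficient in \eqref{e.expansion} is positive when $M$ contains two points of different absolute values. If $C_1>0$, any two distinct points suffice. For example, take uniform $\pm1$ spins, $\xi(a)=\beta^2a^2+b^2a$ with any $\beta,b>0$, and $G(m)=Jm^2/2$. Then $M$ is symmetric and avoids $0$ for large $J$, so $F_N^G-f^G$ is of exact order $N^{-1/2}$.
\end{remark}

\begin{remark}[Scope]
The assumptions on $P_1$, $h$ and $G$ are those of \cite{C}, but those on $\xi$ are stronger. Condition (A3) enters only through Lemma~\ref{l.anti}, and we do not know whether Theorem~\ref{t.main} holds without it. If $X$ vanishes on $\cX$, the theorem only says that the error is $o(N^{-1/2})$.
\end{remark}

\subsection{Related works}

The limit free energy with a Curie--Weiss interaction was found for even Ising models in \cite{WC14}, and for vector spins with a general $G$ in \cite{C}, extending \cite{Pvec}. Chen and Issa \cite{CI} added Mattis interactions and a large deviation principle for $m_N$. For non-convex $\xi$, Ho \cite{Ho} proved convergence of the free energy, at rate $N^{-1/4}$ for finitely supported spins, and Chen, Ho and Issa \cite{CHI} identified the limit. These results concern the leading order.

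Chen, Dey and Panchenko \cite{CDP} proved a central limit theorem for even Ising models in an external field. The closest result to ours is that of Dey and Kang \cite{DK}. They treat even Ising models with a quadratic $G$ when $M=\{-\mu,\mu\}$, and obtain a Gaussian limit. Both papers center at the finite-volume mean, and both allow mixtures excluded by \eqref{e.H} and (A1). Theorem~\ref{t.main} centers at the limit and allows general spins, general $G$ and any set $M$. For random-field models without spin glass couplings, see \cite{AP} for fluctuations and \cite{IK} for the random selection of a phase.

Several of our tools are borrowed. Aronow and Lopatto \cite{AL} proved quantitative Parisi formulas for the zero-field SK model. They observed that the Gaussian variables are log-concave given a sampled configuration, so that the Brascamp--Lieb inequality applies. This idea is combined with symmetry at a fixed empirical measure in \cite{Ho,CHI}, and we use it in the same way. Guerra's bound \cite{Gue} for fractional moments is studied in \cite{Tal}. Convexity in the order of the moment is due to \cite{AC,WC23}. Optimizing the path along an interpolation is in the spirit of \cite{BM,MP}. The main additions here are Lemmas~\ref{l.affine} and~\ref{l.anti}, and an error below $N^{-1/2}$ for general spin distributions.

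\section{Proofs}\label{s.proofs}

In this section we prove the main results, assuming the lower bound of Theorem~\ref{t.rate} and Proposition~\ref{p.frac}. These two statements are proved in Section~\ref{s.constr}. We always assume (A1)--(A2) and take $N$ large. The constant $C$ may change from line to line and does not depend on $N$.

\subsection{Parisi-type functional}

Let $\xi_p(a)=C_p\cdot a^{\otimes p}$. Tensor products of positive semi-definite matrices are positive semi-definite. Hence each $\nabla\xi_p$ maps $\bS^D_+$ into itself and is increasing there. Set $\theta(a)=a\cdot\nabla\xi(a)-\xi(a)$.

Fix real numbers $\lambda=\zeta_0<\zeta_1<\dots<\zeta_k=1$ and put $w_l=\zeta_{l+1}-\zeta_l$. The value $\lambda$ may be negative. Let $\mu$ be a finite measure on configurations with spins in the unit ball. Take $t\in[0,1]$ and matrices $0=q_{-1}\le q_0\le\dots\le q_{k-1}$. With independent standard Gaussian vectors $z^0,\dots,z^{k-1}$ in $\R^{D\times N}$, define
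\begin{gather*}
\Phi_k=\sqrt t\,H_N(\sigma)-\frac{tN}2\xi\Big(\frac{\sigma\sigma^\T}N\Big)+\sum_{l<k}\big(\sqrt{q_l-q_{l-1}}\,z^l\big)\cdot\sigma-\frac12q_{k-1}\cdot\sigma\sigma^\T,\\
\Phi_{k-1}=\log\int e^{\Phi_k}\dd\mu(\sigma),\qquad \Phi_{l-1}=\frac1{\zeta_l}\log\E_le^{\zeta_l\Phi_l}\quad(0\le l<k).
\end{gather*}
Here $\E_l$ integrates $z^l$, and $\E_0$ also integrates $H_N$. If $\zeta_l=0$, then $\Phi_{l-1}=\E_l\Phi_l$. Set $\cF(t,q)=\Phi_{-1}/N$.

Write $H_N$ as a linear function of a standard Gaussian vector $g$, and let $\omega=(g,z^0,\dots,z^{k-1})$ have law $\gamma$. We denote by $\hE$ the expectation for the law of $(\omega,\sigma)$ whose density with respect to $\gamma\otimes\mu$ is
\begin{equation}\label{e.tilt}
\exp\sum_{l=0}^k\zeta_l(\Phi_l-\Phi_{l-1})=\exp\Big(\Phi_k-\sum_{l=0}^{k-1}w_l\Phi_l-\lambda\Phi_{-1}\Big).
\end{equation}
Let $\cG_l$ be generated by $g,z^0,\dots,z^l$ for $l<k$, and $\cG_k$ by $(\omega,\sigma)$. Suppose that we add a term $\chi\cdot\psi(\sigma)$ to $\Phi_k$, with $\psi$ bounded and vector-valued. Differentiating the recursion at $\chi=0$ gives
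\begin{equation}\label{e.hess}
\nabla_\chi\Phi_l=\psi_l:=\hE[\psi\,|\,\cG_l],\qquad\nabla_\chi^2\Phi_l=\sum_{j>l}\zeta_j\,\hE\big[(\psi_j-\psi_{j-1})^{\otimes2}\,\big|\,\cG_l\big].
\end{equation}
Put $\bs_l=\hE[\sigma\,|\,\cG_l]$ and $p_l=\hE\,\bs_l\bs_l^\T/N$. Let $R_l=\sigma\sigma'^\T/N$, where $\sigma'$ is a conditionally independent copy of $\sigma$ given $\cG_l$, so that $\hE R_l=p_l$. Gaussian integration by parts, \eqref{e.hess} and summation by parts give the usual identities
\begin{equation}\label{e.der}
\partial_t\cF=-\frac12\sum_{l<k}w_l\,\hE\xi(R_l),\qquad\partial_{q_l}\cF=-\frac12w_lp_l.
\end{equation}
The diagonal terms cancel against the two corrections in $\Phi_k$.

A \emph{path} is a sequence $0\le\pi_0\le\dots\le\pi_{k-1}$ with $\tr\pi_{k-1}\le1$. Since $\bs_l$ is a martingale, $p=(p_l)$ is a path. For a parameter $\eta\ge0$, define
\begin{equation}\label{e.J}
J_t(\pi)=\cF(t,q)+\frac{1-t}2\sum_{l<k}w_l\theta(\pi_l),\qquad q_l=(1-t)\nabla\xi(\pi_l)+\eta(l+1)I.
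\end{equation}
By \eqref{e.der},
\begin{equation}\label{e.dJ}
\partial_tJ_t(\pi)=-\frac12\sum_{l<k}w_l\,\hE\big[\xi(R_l)-\xi(\pi_l)-\nabla\xi(\pi_l)\cdot(R_l-\pi_l)\big]\le0.
\end{equation}
For a bounded measurable $y:\R^D\to\R$, let $\sP(\zeta,\pi,y)$ be the value of $J_0(\pi)$ for $\eta=0$ and $\mu=(e^yP_1)^{\otimes N}$. It does not depend on $N$.

For a random variable $F$, write
\[
\varphi[F](\lambda)=\frac1{N\lambda}\log\E e^{\lambda NF},\qquad\varphi[F](0)=\E F.
\]
Let $\tF_N(y)$ be given by \eqref{e.F} with $\sum_iy(\sigma_i)$ in place of $NG(m_N)$. Integrating \eqref{e.dJ} gives Guerra's bound
\begin{equation}\label{e.guerra}
\varphi[\tF_N(y)](\zeta_0)\le\sP(\zeta,\pi,y),
\end{equation}
for either sign of $\zeta_0$.

\subsection{Preliminaries}

\begin{lemma}\label{l.fixed}
Let $t<1$ and $r\ge1$. Every minimizer of $J_t$ over increasing sequences in $\bS^D_+$ with $\tr\pi_{k-1}\le r$ satisfies $\pi=p$.
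\end{lemma}

\begin{proof}
The constraint set is convex and contains $p$. By \eqref{e.der}, the derivative of $J_t$ in the direction $p-\pi$ is
\[
-\frac{1-t}2\sum_lw_l\,(p_l-\pi_l)\cdot\nabla^2\xi(\pi_l)(p_l-\pi_l).
\]
By (A1), this is negative unless $\pi=p$.
\end{proof}

When $\zeta_0=0$, the quantity $\sP(\zeta,\pi,x\cdot h)$ is the functional of \cite{C} at the step function equal to $\pi_l$ on $(\zeta_l,\zeta_{l+1}]$; see \cite[Theorem~2.9]{Pbook}. That functional is continuous in $L^1$ on bounded sets \cite{CM}. By Lemma~\ref{l.fixed}, the restriction $\tr\pi_{k-1}\le1$ does not change the infimum. Hence
\begin{equation}\label{e.Px}
\sP(x)=\inf_{(\zeta,\pi):\,\zeta_0=0}\sP(\zeta,\pi,x\cdot h),
\end{equation}
where $k$ is also free. Together with \eqref{e.guerra}, this proves $F_N(x)\le\sP(x)$.

\begin{lemma}\label{l.smooth}
Let $|\zeta_0|\le\frac12$ and set $\zeta^\lambda_l=1-(1-\lambda)\frac{1-\zeta_l}{1-\zeta_0}$, so that $\zeta^\lambda_0=\lambda$. The second derivative of $\lambda\mapsto\sP(\zeta^\lambda,\pi,y)$ on $[-\frac12,\frac12]$ is bounded by a constant depending only on $\xi$ and $D$.
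\end{lemma}

\begin{proof}
The term containing $\theta$ is affine in $\lambda$. Take $N=1$ and $t=0$. By the Cole--Hopf formula, $\Phi_{-1}=\Psi(0,0)$, where $\Psi$ solves
\[
\partial_s\Psi+\tfrac12\kappa\cdot\nabla^2\Psi+\tfrac12\zeta\,\nabla\Psi\cdot\kappa\nabla\Psi=0\quad\text{on }[0,k]\times\R^D.
\]
Here $(\kappa,\zeta)=(q_l-q_{l-1},\zeta^\lambda_l)$ for $s\in(l,l+1)$, and the terminal condition does not depend on $\lambda$. We have $|\nabla\Psi|\le1$ and $\int_0^k\tr\kappa\dd s\le C$.

Let dots denote derivatives in $\lambda$. Then $|\zeta|\le1$, $|\dot\zeta|\le1$ and $\ddot\zeta=0$. With $\mathcal A=\frac12\kappa\cdot\nabla^2+\zeta\,\kappa\nabla\Psi\cdot\nabla$,
\[
(\partial_s+\mathcal A)\dot\Psi=-\tfrac12\dot\zeta\,\nabla\Psi\cdot\kappa\nabla\Psi,\qquad
(\partial_s+\mathcal A)\ddot\Psi=-2\dot\zeta\,\nabla\Psi\cdot\kappa\nabla\dot\Psi-\zeta\,\nabla\dot\Psi\cdot\kappa\nabla\dot\Psi,
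\]
with zero terminal values. Apply It\^o's formula along the diffusion generated by $\mathcal A$. The first equation shows that $\dot\Psi$ is bounded and that its drift has bounded total variation. Its martingale part is therefore bounded, so $\E\int\nabla\dot\Psi\cdot\kappa\nabla\dot\Psi\dd s\le C$. The second equation then gives $|\ddot\Psi(0,0)|\le C$.
\end{proof}

For a probability measure $\nu$ on $\R^D$, define
\begin{equation}\label{e.S}
\sS_\lambda(\nu)=\inf_{(\zeta,\pi):\,\zeta_0=\lambda}\ \inf_y\Big\{\sP(\zeta,\pi,y)-\int y\dd\nu\Big\}.
\end{equation}

\begin{proposition}\label{p.frac}
For every $\lambda\in(0,\frac12]$,
\begin{equation}\label{e.frac}
\lim_{N\to\infty}\varphi[\tF^G_N](\lambda)=\sup_\nu\Big\{\sS_\lambda(\nu)+G\Big(\int h\dd\nu\Big)\Big\}.
\end{equation}
\end{proposition}

The sum $\tF_N(x)+\tF_N(x')$ is itself a free energy of the form \eqref{e.F}. Its spins are pairs $(\tau,\tau')$ with law $P_1\otimes P_1$, rescaled into the unit ball of $\R^{2D}$. Its Hamiltonian $H_N(\sigma)+H_N(\sigma')$ has the form \eqref{e.H} and satisfies (A1). Its observable is $(h(\tau),h(\tau'),\tau\tau'^\T)$, and its interaction is $(m,m',a)\mapsto x\cdot m+x'\cdot m'+\xi(a)$. We define $\Lambda_{x,x'}(\lambda)$ to be the right side of \eqref{e.frac} for this model.

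\subsection{A stochastic control approach}

Let $B$ be a standard Brownian motion with $B_1=g$. For progressively measurable processes, set $(u,u')=\E\int_0^1u_s\cdot u'_s\dd s$ and $\|u\|^2=(u,u)$. For a Lipschitz function $F$ of $g$, put
\[
T(u)=\E F\Big(B_1+\sqrt N\int_0^1u_s\dd s\Big).
\]
The Bou\'e--Dupuis formula \cite{BD,Leh} states that, for $\lambda>0$,
\begin{equation}\label{e.BD}
\varphi[F](\lambda)=\sup_u\Big\{T(u)-\frac{\|u\|^2}{2\lambda}\Big\},\qquad\varphi[F](-\lambda)=\inf_u\Big\{T(u)+\frac{\|u\|^2}{2\lambda}\Big\}.
\end{equation}
Replacing $u$ by $\lambda u$ shows that $\varphi[F]$ is convex on $[0,\infty)$ when $F$ is convex.

Fix a ball in $\R^d$. All points $x$ in this subsection lie in it, and constants may depend on it. The function $F=\tF_N(x)$ is convex in $g$, and $|\nabla F|\le CN^{-1/2}$. Let $T_x$ be the associated functional. Define the process $a_x$, whose value at time $s$ is $\sqrt N\,\E[\nabla F(B_1)\,|\,B_s]$, and set
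\[
r_x(u)=T_x(u)-T_x(0)-(a_x,u).
\]
The Clark--Ocone formula gives $(a_x,a_{x'})=\Cov(X_N(x),X_N(x'))$. The functional $r_x$ is convex, and $0\le r_x(u)\le C\|u\|$.

\begin{lemma}\label{l.affine}
For every $u$, we have $r_x(u)\le C\|u\|\big(\|u\|^{1/3}+N^{-1/12}\big)$.
\end{lemma}

\begin{proof}
We drop the subscript $x$. Choose $(\zeta,\pi)$ within $1/N$ of the infimum in \eqref{e.Px}. Apply \eqref{e.guerra} with $\zeta^\lambda$, then Lemma~\ref{l.smooth}, and then the bound $\sP(x)\le F_N(x)+CN^{-1/3}$ from Theorem~\ref{t.rate}. We obtain a number $v$ such that
\[
\varphi[F](\lambda)\le T(0)+\frac{\lambda v}2+C(\lambda^2+N^{-1/3})\qquad\text{for all }|\lambda|\le\tfrac12.
\]
Fix $\lambda\in(0,\frac12]$. Put $\beta=\frac\lambda2(v-\|a\|^2)$ and $\kappa=(C+1)(\lambda^2+N^{-1/3})$. We use the last display at $\lambda$ and at $-\lambda$, and complete the squares in \eqref{e.BD}. This gives a process $u^-$ such that
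\[
r(u)\le\frac{\|u-\lambda a\|^2}{2\lambda}+\beta+\kappa\quad\text{for all }u,\qquad r(u^-)+\frac{\|u^-+\lambda a\|^2}{2\lambda}\le-\beta+\kappa.
\]
Since $r\ge0$, the first inequality at $u=\lambda a$ and the second inequality give $|\beta|\le\kappa$. By convexity, every $u$ satisfies
\[
2r(u)\le r(2u-u^-)+r(u^-)\le\frac{4\|u\|^2}\lambda+\frac{\|u^-+\lambda a\|^2}\lambda+2\kappa+r(u^-)\le\frac{4\|u\|^2}\lambda+6\kappa.
\]
If $N^{-1/4}\le\|u\|\le\frac14$, the choice $\lambda=\|u\|^{2/3}$ yields $r(u)\le C\|u\|^{4/3}$. For larger $u$, the same bound follows from $r(u)\le C\|u\|$. For smaller $u$, convexity and $r(0)=0$ give $r(u)\le N^{1/4}\|u\|\cdot CN^{-1/3}$.
\end{proof}

The next estimate allows coefficients of both signs.

\begin{lemma}\label{l.laplace}
Let $Y=\sum_{j\le n}s_jX_N(x_j)$ and $S=\sum_j|s_j|$. Then
\begin{equation}\label{e.laplace}
\big|\log\E e^Y-\tfrac12\Var Y\big|\le CS^2\big(S^{1/3}N^{-1/6}+N^{-1/12}\big).
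\end{equation}
Moreover, $\Var(X_N(x)-X_N(x'))\le C(|x-x'|^{1/2}+N^{-1/6})$.
\end{lemma}

\begin{proof}
Apply \eqref{e.BD} to $F=Y/N$ with $\lambda=1$. Here
\[
T(u)=(a,u)+N^{-1/2}\sum_js_jr_{x_j}(u),\qquad a=N^{-1/2}\sum_js_ja_{x_j},\qquad N\|a\|^2=\Var Y.
\]
Since $|T(u)|\le CSN^{-1/2}\|u\|$, the supremum may be restricted to a ball of radius $CSN^{-1/2}$ that contains $a$. On this ball, Lemma~\ref{l.affine} bounds $|T(u)-(a,u)|$ by $N^{-1}$ times the right side of \eqref{e.laplace}. The supremum of $(a,u)-\frac12\|u\|^2$ is $\frac12\|a\|^2$. This proves \eqref{e.laplace}.

Now let $\delta=|x-x'|$. We have $|\tF_N(x)-\tF_N(x')|\le C\delta$ for every $g$, so $(a_x-a_{x'},u)\le C\delta+r_{x'}(u)$. Take $u$ of norm $\delta^{3/4}$ in the direction of $a_x-a_{x'}$. Lemma~\ref{l.affine} gives $\|a_x-a_{x'}\|\le C(\delta^{1/4}+N^{-1/12})$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{t.clt}]
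Apply \eqref{e.laplace} with $s_1=s_2=\lambda\sqrt N$. For $\varphi=\varphi[\tF_N(x)+\tF_N(x')]$, it reads
\[
\Big|\frac{\varphi(\lambda)-\varphi(0)}\lambda-\frac12\Var\big(X_N(x)+X_N(x')\big)\Big|\le C(\lambda^{1/3}+N^{-1/12}).
\]
Let $N\to\infty$, using Proposition~\ref{p.frac}, and then let $\lambda\downarrow0$. The variances converge, and their limit is the right side of \eqref{e.cov}. By polarization, all covariances converge. Then \eqref{e.laplace} with fixed $s_j$ shows that the finite-dimensional laws have Gaussian limits.

It remains to prove tightness. Let $\delta=|x-x'|$ and $\Delta=X_N(x)-X_N(x')$. If $\delta\ge1/N$, Lemma~\ref{l.laplace} with $s_1=-s_2=\pm\delta^{-1/24}$ gives $\E\exp(\delta^{-1/24}|\Delta|)\le C$. If $\delta<1/N$, then $|\Delta|\le C\sqrt N\delta\le C\delta^{1/2}$. Thus $\E|\Delta|^n\le C(n)\delta^{n/24}$ for every $n$, and Kolmogorov's criterion applies.
\end{proof}

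\begin{proof}[Proof of Theorem~\ref{t.main}]
Define the continuous function
\[
Q(x)=G(\nabla\sP(x))+\sP(x)-x\cdot\nabla\sP(x)=(G-\sP^*)(\nabla\sP(x)).
\]
We have $Q(x)\le f^G$, with equality exactly when $\nabla\sP(x)\in M$.

\emph{Step 1: upper bound.} For $m\in\cK$, let $x=x(m)$ minimize $\sP(x)-x\cdot m$ over $|x|\le\rho$, and put $m'=\nabla\sP(x)$. Optimality gives $x\cdot(m-m')=\rho|m-m'|$. Therefore
\begin{equation}\label{e.Q}
G(m)-\sP^*(m)\le G(m)+\sP(x)-x\cdot m\le Q(x)-(\rho-L)|m-m'|.
\end{equation}
If $m\in M$, this forces $m'=m$. Hence $\nabla\sP(\cX)=M$.

Cover $\cK$ by $O(N^d)$ balls of radius $1/N$ with centers in $\cK$. On the ball centered at $m$, we have $G(m_N)\le G(m)+x(m)\cdot(m_N-m)+C/N$. Summing over the balls, and using $F_N(x)\le\sP(x)$ and \eqref{e.Q}, we get
\begin{equation}\label{e.upper}
\sqrt N\,(\tF^G_N-f^G)\le\max_{|x|\le\rho}\big\{\sqrt N\,(Q(x)-f^G)+X_N(x)\big\}+\frac{C\log N}{\sqrt N}.
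\end{equation}
Outside any neighborhood of $\cX$, the function $Q-f^G$ is bounded above by a negative constant on the ball. Since $X_N$ is tight, the right side of \eqref{e.upper} equals $\max_\cX X_N+o(1)$ in probability.

\emph{Step 2: lower bound.} Fix $|x|\le\rho$. Put $m=\nabla\sP(x)$ and $W(m')=-\rho|m'-m|$. Since $W(m')\le x\cdot(m'-m)$, the random variable $\tF_N(x)-x\cdot m-\tF^W_N$ is nonnegative. We also have $f^W\ge-\sP^*(m)=\sP(x)-x\cdot m$. By Theorem~\ref{t.rate}, this random variable therefore has expectation $o(N^{-1/2})$. The same theorem gives $F_N(x)=\sP(x)+o(N^{-1/2})$. Hence
\begin{equation}\label{e.lower}
\sqrt N\,\big(\tF^W_N+\sP^*(m)\big)-X_N(x)\longrightarrow0\quad\text{in }L^1.
\end{equation}
The first term depends on $x$ only through $m$. As $\rho$ can be taken arbitrarily large, the last assertion of the theorem follows.

Next, $G\ge G(m)+W$. For $x\in\cX$, \eqref{e.lower} thus gives $\sqrt N(\tF^G_N-f^G)\ge X_N(x)-o(1)$ in probability. Applying this on finite nets of $\cX$, and using tightness and Step~1, we obtain
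\begin{equation}\label{e.prob}
\sqrt N\,(\tF^G_N-f^G)-\max_{\cX}X_N\longrightarrow0\quad\text{in probability}.
\end{equation}
Convergence in law now follows from Theorem~\ref{t.clt}. By Gaussian concentration, $\sqrt N(\tF^G_N-F^G_N)$ is sub-Gaussian uniformly in $N$. So the means stay bounded and all moments converge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.nocorr}]
With the stated substitution, the term $\frac N2\xi(\sigma\sigma^\T/N)$ in the new interaction cancels the correction in \eqref{e.F}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.select}]
Let $G_j(m)=G(m)-(\delta-|m-m^j|)_+$. Then
\[
\langle\mathbf 1_{|m_N-m^j|>\delta}\rangle\le\exp N\big(\tF_N^{G_j}-\tF_N^G\big).
\]
If $n=1$, then $f^{G_1}<f^G$ and we are done. Otherwise $f^{G_j}=f^G$, with maximizers $M\setminus\{m^j\}$. Apply \eqref{e.prob} to $G$ and $G_j$ with a common $\rho>L+1$, and recall that $X(x)$ depends only on $\nabla\sP(x)$. The exponent above equals
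\[
\sqrt N\Big(\max_{i\ne j}X_N(x^i)-\max_iX_N(x^i)+o(1)\Big)
\]
in probability. The result follows because the $X(x^i)$ are almost surely distinct.
\end{proof}

\section{Lower bound via constrained free energy}\label{s.constr}

We first suppose that $P_1$ consists of $K$ atoms. A \emph{type} is a probability measure $\nu$ on these atoms with masses in $\frac1N\mathbb Z$. Let $\Sigma_\nu$ be the set of configurations with empirical measure $\nu$. Let $\varphi_\nu=\varphi[F]$, where $F$ is given by \eqref{e.F} with $G=0$ and with the integral restricted to $\Sigma_\nu$. On this set, $\sum_iy(\sigma_i)=N\int y\dd\nu$. Hence \eqref{e.guerra} gives
\begin{equation}\label{e.typeupper}
\varphi_\nu(\lambda)\le\sS_\lambda(\nu).
\end{equation}

\begin{proposition}\label{p.type}
Let $\nu$ be a type charging every atom, and let $N^{-1/2}\le\lambda\le\frac12$. Under {\rm(A3)},
\[
\varphi_\nu(\lambda)\ge\sS_\lambda(\nu)-C\Big(N^{-2/3}\lambda^{-1/3}+\frac K{N\lambda}\Big)\log N,
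\]
where $C$ depends only on $\xi$ and $D$. Without {\rm(A3)}, the same holds with the additional error $CN^{-1/2}\log N$.
\end{proposition}

For the proof, let $\mu$ be the restriction of $P_N$ to $\Sigma_\nu$. Take $k=N^2$ equally spaced levels, so that $w_l=w=(1-\lambda)/k$, and take $\eta=k^{-2}$ in \eqref{e.J}. In the next three lemmas, $t\in(0,1)$ is fixed and $\pi$ minimizes $J_t$ over paths. Then $\pi=p$ by Lemma~\ref{l.fixed}. Set
\[
\eps=\frac1{N(1-t)}.
\]

Let $V_l$ be the conditional covariance of $\sigma$ given $\cG_l$. Let $A_l$ be the Hessian in \eqref{e.hess} for $\psi(\sigma)=\sigma$. Both are $DN\times DN$ matrices, and \eqref{e.hess} gives
\begin{equation}\label{e.AV}
\zeta_lV_l\le A_l\le V_l\le NI.
\end{equation}
Call a level $l\le k-2$ \emph{good} if $\tr(q_{l+1}-q_l)\le1/N$. Since $\tr q_{k-1}\le C$, at most $CN$ levels are not good. Their total weight is at most $C/N$.

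\begin{lemma}\label{l.replicon}
At every good level, $\hE|A_l|^2\le C\eps N^2$. Consequently $\hE|V_l|^2\le C\eps N^2/\zeta_l^2$.
\end{lemma}

\begin{proof}
Put $\Delta=q_{l+1}-q_l$, which is positive definite because $\eta>0$. Let $b$ act on $\R^{D\times N}$ as multiplication by $\sqrt\Delta$. Conditionally on $\cG_l$, Gaussian integration by parts and \eqref{e.hess} give
\[
\Cov(z^{l+1},\bs_{l+1})=bA_l,\qquad\Cov(z^{l+1})=I+\zeta_{l+1}bA_lb\le2I.
\]
Linear regression on $z^{l+1}$ therefore yields $\Cov(\bs_{l+1}\,|\,\cG_l)\ge\frac12A_lb^2A_l$. Summing the diagonal $D\times D$ blocks and taking expectations, we get
\[
p_{l+1}-p_l\ge\tfrac12\cL(\Delta),\qquad\text{where}\quad\cL(a)=\frac1N\sum_{i,j=1}^N\hE\,A_l^{ij}\,a\,A_l^{ji}.
\]
Let $\cT=\nabla\xi_2$. The linear maps $\cL$ and $\cT$ on $\bS^D$ are self-adjoint and preserve $\bS^D_+$. By (A1) at the origin, $\cT\ge2c$ as an operator. Since $\pi=p$ and each $\nabla\xi_p$ is increasing,
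\[
\Delta\ge(1-t)\,\cT(p_{l+1}-p_l)\ge\frac{1-t}2\,\cT\cL(\Delta).
\]
As $\Delta$ is positive definite, the powers of the order-preserving map $\frac{1-t}2\cT\cL$ are bounded. Its spectral radius is thus at most $1$. The map $\cT\cL$ is similar to the self-adjoint map $\cT^{1/2}\cL\cT^{1/2}$, so $\cL$ has norm at most $C/(1-t)$. Finally, $\hE|A_l|^2=N\,I\cdot\cL(I)$. The bound on $V_l$ follows from \eqref{e.AV}.
\end{proof}

Define the $D\times D$ matrices
\[
U_l=\frac{(\sigma-\bs_l)(\sigma-\bs_l)^\T}N,\qquad Y_l=\frac{(\sigma-\bs_l)\bs_l^\T}N.
\]
On $\Sigma_\nu$, the matrix $\sigma\sigma^\T$ is constant. Hence $U_l-\hE U_l$ is minus the sum of $\bs_l\bs_l^\T/N-p_l$ and $Y_l+Y_l^\T$, and these two terms are orthogonal in $L^2$. Expanding $\sigma$ and $\sigma'$ around $\bs_l$ in $R_l$, we find
\begin{equation}\label{e.split}
\hE|R_l-p_l|^2\le C\Big(\hE|U_l-\hE U_l|^2+\hE|Y_l-Y_l^\T|^2+N^{-2}\,\hE|V_l|^2\Big).
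\end{equation}
The next two lemmas treat the first two terms.

\begin{lemma}\label{l.sym}
We have $\sum_{l\text{ good}}w\,\hE|U_l-\hE U_l|^2\le C\eps^{2/3}\lambda^{-1/3}\log N$.
\end{lemma}

\begin{proof}
It suffices to treat $u_l=\Theta\cdot U_l$, where $\Theta$ is a rank-one orthogonal projection. Finitely many such matrices span $\bS^D$.

\emph{Step 1: averages over levels.} Let $\mathcal I$ be a set of good levels and $\Xi=\sum_{l\in\mathcal I}wu_l$. We claim that
\begin{equation}\label{e.BL}
\Var\Xi\le C\eps\sum_{l\in\mathcal I}\frac w{\zeta_l}.
\end{equation}
Condition on $\sigma$. By \eqref{e.tilt}, the vector $\omega$ has density proportional to $e^{-\mathcal V}$, where
\[
\mathcal V=\tfrac12|\omega|^2+\sum_{l<k}w\Phi_l-\Phi_k.
\]
The function $\Phi_k$ is affine in $\omega$. By \eqref{e.hess}, each $\Phi_l$ is jointly convex in $\omega$ and in the field $\chi$ coupled to $\sigma$. Put $y_l=\Theta(\sigma-\bs_l)$. For a direction $v$ in $\omega$, we have $\partial_vu_l=-\frac2Ny_l\cdot\partial_v\nabla_\chi\Phi_l$. Joint convexity gives
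\[
(y_l\cdot\partial_v\nabla_\chi\Phi_l)^2\le(y_l\cdot A_ly_l)\,\partial_v^2\Phi_l.
\]
By the Cauchy--Schwarz inequality, $(\partial_v\Xi)^2\le4N^{-2}\big(\sum_{l\in\mathcal I}w\,y_l\cdot A_ly_l\big)\,\partial^2_v\mathcal V$.

The Brascamp--Lieb inequality \cite{BL} bounds the variance under $e^{-\mathcal V}$ by the mean of $\nabla\Xi\cdot(\nabla^2\mathcal V)^{-1}\nabla\Xi=\sup_v(\partial_v\Xi)^2/\partial_v^2\mathcal V$. Therefore
\[
\hE\Var(\Xi\,|\,\sigma)\le\frac4{N^2}\sum_{l\in\mathcal I}w\,\hE\,y_l\cdot A_ly_l\le\frac4{N^2}\sum_{l\in\mathcal I}w\,\hE|A_l||V_l|\le C\eps\sum_{l\in\mathcal I}\frac w{\zeta_l}.
\]
Permutations of the sites preserve $\Xi$ and the law \eqref{e.tilt}, and they act transitively on $\Sigma_\nu$. So $\hE[\Xi\,|\,\sigma]$ is constant, and \eqref{e.BL} follows.

\emph{Step 2: single levels.} Fix $\alpha=2^n\lambda<1$ and consider the good levels with $\zeta_l\in[\alpha,2\alpha)$. Their total weight is at most $2\alpha$. We show that they contribute at most $C\eps^{2/3}\alpha^{-1/3}\log N$. Summing over $n\ge0$ then proves the lemma. The bound is trivial if $\eps>\alpha^2$, so assume that $\delta=(\eps/\alpha^2)^{1/3}\le1$.

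Group these levels according to the value of $\lfloor\delta^{-1}\tr p_l\rfloor$. There are at most $2/\delta$ groups. For $j<j'$ in one group, put $\Gamma=(\sigma-\bs_{j'})(\bs_{j'}-\bs_j)^\T/N$. Then
\[
U_j-U_{j'}=\frac{(\bs_{j'}-\bs_j)(\bs_{j'}-\bs_j)^\T}N+\Gamma+\Gamma^\T.
\]
Hence the centered variables $\mathring u_l=u_l-\hE u_l$ satisfy
\begin{equation}\label{e.mono}
\mathring u_j\ge\mathring u_{j'}-\delta-2|\Gamma|.
\end{equation}
The variable $|\bs_{j'}-\bs_j|^2/N$ is at most $4$ and has mean at most $\delta$. Conditioning on $\cG_{j'}$ and using Lemma~\ref{l.replicon}, we get
\[
\hE|\Gamma|^2\le CN^{-2}\,\hE\big[|V_{j'}|\,|\bs_{j'}-\bs_j|^2\big]\le C\sqrt{\eps\delta}/\alpha.
\]
Let $l$ be the $i$-th level in a group of size $n'$. Average \eqref{e.mono} over the levels $j\le l$ of the group to bound $\mathring u_l$ from above. Average it over the levels $j'\ge l$ to bound $\mathring u_l$ from below. By \eqref{e.BL},
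\[
\hE\,\mathring u_l^2\le C\Big(\frac\eps{\alpha w}\Big(\frac1i+\frac1{n'-i+1}\Big)+\delta^2+\frac{\sqrt{\eps\delta}}\alpha\Big).
\]
Multiplying by $w$ and summing over all groups gives
\[
C\Big(\frac{\eps\log N}{\alpha\delta}+\alpha\delta^2+\sqrt{\eps\delta}\Big)\le C\eps^{2/3}\alpha^{-1/3}\log N.\qedhere
\]
\end{proof}

The antisymmetric part of $Y_l$ vanishes when $D=1$. For $D\ge2$, we control it by an infinitesimal rotation.

\begin{lemma}\label{l.anti}
If $C_1$ is positive definite, then $\sum_{l<k}w\,\hE|Y_l-Y_l^\T|^2\le C\eps/\lambda$.
\end{lemma}

\begin{proof}
Let $\Theta$ be antisymmetric with $|\Theta|\le1$, and condition on $\sigma$. Let $v$ be the direction in $\omega$ that moves $z^0$ by $q_0^{-1/2}\Theta\sigma$. Since $q_0\ge(1-t)C_1$, we have $|v|^2\le C\eps N^2$. Put $\mathcal W=\sum_{l<k}w\Phi_l-\Phi_k$. As $\Theta\sigma\cdot\sigma=0$,
\[
\partial_v\mathcal W=\sum_lw\,\Theta\sigma\cdot\bs_l,\qquad\partial^2_v\mathcal W=\sum_lw\,\Theta\sigma\cdot A_l\Theta\sigma.
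\]
The function
\[
s\mapsto\log\int e^{-\mathcal W(\omega+sv)}\dd\gamma(\omega)+\frac{s^2|v|^2}2=\log\int e^{-\mathcal W(\omega)+sv\cdot\omega}\dd\gamma(\omega)
\]
is convex. Take its second derivative at $0$ and average over $\sigma$. This gives
\begin{equation}\label{e.ward}
\hE\,\partial_v^2\mathcal W\le\hE(\partial_v\mathcal W)^2+C\eps N^2.
\end{equation}
For $l<j\le k$, set $a_{jl}=(\bs_j-\bs_{j-1})\cdot\Theta\bs_l$. By Jensen's inequality given $\cG_l$ and by \eqref{e.hess},
\[
\hE\,\partial_v^2\mathcal W\ge\sum_lw\,\hE\,\Theta\bs_l\cdot A_l\Theta\bs_l=\sum_j\zeta_j\sum_{l<j}w\,\hE a_{jl}^2.
\]
On the other hand, antisymmetry gives $\partial_v\mathcal W=-\sum_j\sum_{l<j}wa_{jl}$, which is a sum of martingale differences in $j$. Since $\sum_{l<j}w=\zeta_j-\lambda$, the Cauchy--Schwarz inequality gives
\[
\hE(\partial_v\mathcal W)^2\le\sum_j(\zeta_j-\lambda)\sum_{l<j}w\,\hE a_{jl}^2.
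\]
Thus \eqref{e.ward} yields $\lambda\sum_lw\sum_{j>l}\hE a_{jl}^2\le C\eps N^2$. Finally, $\sum_{j>l}\hE a_{jl}^2=N^2\,\hE(\Theta\cdot Y_l)^2$, and we sum over a basis of antisymmetric matrices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.type}]
Let $J(t)=\min_\pi J_t(\pi)$, the minimum being over paths. This function is Lipschitz, and $J(1)\le\varphi_\nu(\lambda)$ by \eqref{e.der}. For almost every $t$, its derivative equals $\partial_tJ_t(\pi)$ at a minimizer. As $\pi=p$ there, \eqref{e.dJ} gives
\[
J'(t)\ge-C\sum_lw\,\hE|R_l-p_l|^2.
\]
We use \eqref{e.split} at the good levels. By Lemma~\ref{l.replicon}, its last term is at most $C\min(1,\eps/\zeta_l^2)\le C\eps^{2/3}\zeta_l^{-4/3}$. Under (A3), Lemmas~\ref{l.sym} and~\ref{l.anti} therefore give
\[
J'(t)\ge-C\Big(\eps^{2/3}\lambda^{-1/3}\log N+\min(1,\eps/\lambda)+N^{-1}\Big).
\]
Without (A3), we replace Lemma~\ref{l.anti} by the bound $\hE|Y_l|^2\le CN^{-1}\hE|V_l|\le C\sqrt\eps/\zeta_l$. This adds the term $C\sqrt\eps\log N$. Integration in $t$ shows that $J(1)-J(0)$ is at least minus the stated error.

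It remains to bound $J(0)$ from below. Set $t=0$ and fix a path. Let $\Phi'_l$ denote the recursion for the measure $(e^yP_1)^{\otimes N}$. Choose $y$ to minimize $N^{-1}\Phi'_{-1}-\int y\dd\nu$. A minimizer exists because $\nu$ charges every atom, so the function is coercive modulo constants. Under the tilted law $\hE'$ of this product system, the spins are independent. By optimality of $y$, each has law $\nu$.

Put $\Delta_l=\Phi_l+N\int y\dd\nu-\Phi'_l$ for $l<k$. Then $e^{\Delta_{k-1}}=\hE'[\mathbf 1_{\Sigma_\nu}\,|\,\cG_{k-1}]\le1$, and
\[
e^{\zeta_l\Delta_{l-1}}=\hE'[e^{\zeta_l\Delta_l}\,|\,\cG_{l-1}],
\]
with $\cG_{-1}$ trivial. Since $\lambda\le\zeta_l$, Jensen's inequality allows us to replace $\zeta_l$ by $\lambda$ and the equality by $\ge$. Hence
\[
e^{\lambda\Delta_{-1}}\ge\hE'e^{\Delta_{k-1}}=\nu^{\otimes N}(\Sigma_\nu)\ge(N+1)^{-K}.
\]
Removing $\eta$ changes $N^{-1}\Phi'_{-1}$ by at most $1/k$, by \eqref{e.der}. We conclude that
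\[
J(0)\ge\sS_\lambda(\nu)-\frac{K\log(N+1)}{N\lambda}-\frac1k.\qedhere
\]
\end{proof}

To use Proposition~\ref{p.type}, we round an arbitrary probability measure $\nu$ on the atoms to a type. Take the masses $N^{-1}(\lfloor(N-K)\nu(\{\tau\})\rfloor+1)$ and place the remaining mass anywhere. The resulting type charges every atom, and it has the form $\nu'=(1-\frac KN)\nu+\frac KN\nu''$ for a probability measure $\nu''$.

The function $\sS_\lambda$ is concave. It is nonpositive, as one sees by taking $\pi=0$ and $y=0$. For $\lambda\ge0$, \eqref{e.typeupper} gives $\sS_\lambda(\delta_\tau)\ge\log P_1(\{\tau\})-C$. Therefore
\begin{equation}\label{e.round}
\sS_\lambda(\nu')+G\Big(\int h\dd\nu'\Big)\ge\sS_\lambda(\nu)+G\Big(\int h\dd\nu\Big)-\frac{CK}N\Big(1+\max_\tau\log\frac1{P_1(\{\tau\})}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.rate}]
The upper bound was proved after \eqref{e.Px}. For the lower bound, Lemma~\ref{l.quad} allows us to assume that $P_1$ has $K\le C(\log N)^{D+d}$ atoms, each of mass at least $1/(NK)$. Apply \eqref{e.chen} and \eqref{e.Px} with the vector of indicators of the atoms as the observable. This gives
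\[
f^G=\sup_\nu\Big\{\sS_0(\nu)+G\Big(\int h\dd\nu\Big)\Big\}.
\]
By \eqref{e.round}, it suffices to compare $\varphi_\nu(0)$ with $\sS_0(\nu)$ for types charging every atom.

Take $\lambda=N^{-2/7}$. Lemma~\ref{l.smooth}, applied to near-minimizers for $\sS_\lambda(\nu)$, gives $\sS_0(\nu)+\sS_{2\lambda}(\nu)\le2\sS_\lambda(\nu)+C\lambda^2$. The function $\varphi_\nu$ is convex by \eqref{e.BD}. Under (A3), Proposition~\ref{p.type} and \eqref{e.typeupper} then yield
\begin{align*}
\varphi_\nu(0)\ge2\varphi_\nu(\lambda)-\varphi_\nu(2\lambda)&\ge2\sS_\lambda(\nu)-\sS_{2\lambda}(\nu)-CN^{-4/7}\log N\\
&\ge\sS_0(\nu)-CN^{-4/7}\log N.
\end{align*}
Without (A3), the error is $CN^{-1/2}\log N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.frac}]
Suppose first that $P_1$ has $K$ atoms. There are at most $(N+1)^K$ types, and $s\mapsto s^\lambda$ is subadditive. So \eqref{e.typeupper} gives the upper bound. Proposition~\ref{p.type} and \eqref{e.round} give the lower bound.

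In general, partition the unit ball into finitely many Borel cells on which $\tau$ and $h(\tau)$ vary by at most $\delta$. Replace each spin by a representative of its cell, in the Hamiltonians and in $h$. By Gaussian interpolation as in \eqref{e.der}, this changes $\varphi[\tF^G_N](\lambda)$ and every $\sP(\zeta,\pi,y)$ by at most $C\delta$.

After this replacement, the right side of \eqref{e.frac} equals the formula for the finitely supported model. Indeed, restricting to functions $y$ that are constant on cells gives one inequality. For the other, take $\nu$ with a density that is constant on cells. Jensen's inequality then allows us to replace $y$ by its cell averages. Letting $\delta\to0$ completes the proof.
\end{proof}

\appendix
\section{Reduction to finitely many spin values}

We write $F^G_n(P_1)$ to show the dependence on the spin distribution.

\begin{lemma}\label{l.quad}
For every $N\ge2$, there is a probability measure $P'_1$ on the unit ball with $K\le C(\log N)^{D+d}$ atoms, each of mass at least $1/(NK)$, such that
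\[
|F^G_n(P_1)-F^G_n(P'_1)|\le C/N\qquad\text{for all }n\ge N.
\]
The constant depends only on $\xi,D,d,L$ and $\sup|h|$. In particular, the same bound holds for the limits $f^G$.
\end{lemma}

\begin{proof}
Let $r=\lceil\log_2N\rceil$. By Richter's theorem \cite{Ric}, there is a probability measure on the unit ball with $K\le\binom{r+D+d}{D+d}$ atoms that has the same integrals as $P_1$ for all polynomials of degree at most $r$ in $v=(\tau,h(\tau))$. Let $P'_1$ be its mixture with the uniform measure on its atoms, the latter having weight $1/N$.

At a cost of $C/N$, replace $G$ by its convolution with the centered Gaussian law of covariance $N^{-2}I$. Then $G$ is entire, and $|\nabla G(m+\mathrm im')|\le Le^{N^2|m'|^2/2}$.

We change the law of one spin at a time. Fix a site $i$. Let $Z^-$ be the partition function obtained by setting the variable $v$ at site $i$ to zero, and let $\langle\cdot\rangle_-$ be its Gibbs measure on the other spins. Let $\psi(v)$ be the change in the exponent of \eqref{e.F} when $v$ is restored. The two partition functions to be compared are
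\[
Z=Z^-\Big\langle\int e^\psi\dd P_1\Big\rangle_-\qquad\text{and}\qquad Z'=Z^-\Big\langle\int e^\psi\dd P'_1\Big\rangle_-.
\]
For fixed values of the other spins, the random part of $\psi$ is a polynomial in $\tau$ of degree at most $\bar p$. Its coefficients $\omega_j$ are Gaussian with bounded variances. They involve only couplings carrying the index $i$, so they are independent of $\langle\cdot\rangle_-$. Since $n\ge N$, the remaining part of $\psi$ is entire and is bounded by $C$ on any fixed complex ball.

Hence $|\psi|\le\Omega:=C(1+\sum_j|\omega_j|)$ on the complex ball of radius $2(1+\sup|h|)$. By Cauchy's estimates, $e^\psi$ is within $2^{-r}e^\Omega$ of its Taylor polynomial of degree $r$ on the range of $v$. It follows that
\[
\Big|\int e^\psi\dd(P_1-P'_1)\Big|\le\frac CNe^\Omega.
\]
By independence and Jensen's inequality, $(Z-Z')/Z^-$ has $L^2$ norm at most $C/N$. Likewise, $Z^-/Z$ and $Z^-/Z'$ have $L^2$ norm at most $C$. Since $|\log Z-\log Z'|\le|Z-Z'|(1/Z+1/Z')$, we get $\E|\log Z-\log Z'|\le C/N$. Summing over the $n$ sites and dividing by $n$ gives the result.
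\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AP} J.~M.~G. Amaro de Matos and J.~F. Perez. Fluctuations in the Curie--Weiss version of the Ising model with random field. \emph{Europhys. Lett.} 5 (1988).
\bibitem{AL} P.~M. Aronow and P. Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model. arXiv:2609.09103.
\bibitem{AC} A. Auffinger and W.-K. Chen. The Parisi formula has a unique minimizer. \emph{Comm. Math. Phys.} 335 (2015).
\bibitem{BS} C.~L. Baldwin and B. Swingle. Revisiting the replica trick: competition between spin glass and conventional order. arXiv:2302.01361.
\bibitem{BM} J. Barbier and N. Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Related Fields} 174 (2019).
\bibitem{BD} M. Bou\'e and P. Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26 (1998).
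\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22 (1976).
\bibitem{C} H.-B. Chen. Free energy in spin glass models with conventional order. arXiv preprint, January 2024.
\bibitem{CHI} H.-B. Chen, F.-H. Ho and V. Issa. Free energy of non-convex vector spin glasses. arXiv:2610.18744.
\bibitem{CI} H.-B. Chen and V. Issa. Parisi formula and large deviations for mean-field spin glasses with Mattis interactions. arXiv:2603.12033.
\bibitem{CM} H.-B. Chen and J.-C. Mourrat. On the free energy of vector spin glasses with non-convex interactions. \emph{Probab. Math. Phys.} 6 (2025).
\bibitem{WC14} W.-K. Chen. On the mixed even-spin Sherrington--Kirkpatrick model with ferromagnetic interaction. arXiv:1105.2604.
\bibitem{WC23} W.-K. Chen. A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351.
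\bibitem{CDP} W.-K. Chen, P. Dey and D. Panchenko. Fluctuations of the free energy in the mixed $p$-spin models with external field. arXiv:1509.07071.
\bibitem{DK} P.~S. Dey and T. Kang. Fluctuations of the free energy of the Sherrington--Kirkpatrick model with ferromagnetic interaction. arXiv:2608.25362.
\bibitem{Gue} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233 (2003).
\bibitem{Ho} F.-H. Ho. Convergence of the free energy of vector spin glasses with non-convex interactions. arXiv:2609.39307.
\bibitem{IK} G. Iacobelli and C. K\"ulske. Metastates in finite-type mean-field models: visibility, invisibility, and random restoration of symmetry. arXiv:1003.4417.
\bibitem{Leh} J. Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).
\bibitem{MP} J.-C. Mourrat and D. Panchenko. Extending the Parisi formula along a Hamilton--Jacobi equation. \emph{Electron. J. Probab.} 25 (2020).
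\bibitem{Pbook} D. Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.
\bibitem{Pvec} D. Panchenko. Free energy in the mixed $p$-spin models with vector spins. \emph{Ann. Probab.} 46 (2018).
\bibitem{Ric} H. Richter. Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. \emph{Bl\"atter der DGVFM} 3 (1957).
\bibitem{Tal} M. Talagrand. Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. \emph{J. Stat. Phys.} 126 (2007).
\end{thebibliography}
\end{document}
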